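\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
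\DeclareMathOperator{\fred}{index}
\DeclareMathOperator{\flow}{sf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sat}{sat}

\begin{document}
\title[Bulk-boundary correspondence of arbitrary order and shape]
{Bulk-boundary correspondence for inversion-symmetric topological insulators of arbitrary order and shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symmetry-based indicator of an inversion-symmetric insulator gives the parity of its boundary indices in every dimension, at every order, and in each of the ten Altland--Zirnbauer classes. The shape of the sample and the boundary condition are arbitrary, and no translation invariance is required. We also prove a converse: the indicator and the strong invariant determine the least possible dimension of the set on which a sample is gapless.
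\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the boundary states of inversion-symmetric topological insulators and superconductors. We show that the symmetry-based indicator controls these states for samples of any shape, and we determine exactly how much of the boundary can be gapped.

A topological phase has order $k$ if its protected boundary states live in codimension $k$ \cite{BBH17,Schindler18}. It is called intrinsic if no symmetric boundary condition removes them \cite{Geier18}. For inversion symmetry, the physics literature predicts such states from the parities of the Bloch states at the fixed momenta \cite{FK07,KPVW18,TTM20}. The possible orders have been classified by means of Dirac Hamiltonians and real-space constructions \cite{Khalaf18,TB19,OSS19}.

Two rigorous treatments are closest to ours. Hayashi \cite{Hayashi25}, building on \cite{Hayashi18,Hayashi23}, proved that half of the $\Z/4$-valued indicator is the parity of the sum of two adjacent corner indices (dimension two, class AIII) or of two adjacent hinge spectral flows (dimension three, class A). His Hamiltonians are periodic with rational symbols, his samples are rectangular, and boundary terms are excluded. He anticipates an extension to other shapes. Polo Ojito, Prodan and Stoiber \cite{OPS25,OPS24} allow boundary terms. They express both the boundary states and the possibility of gapping a boundary through the differentials of a spectral sequence attached to a given geometry. These differentials are evaluated case by case, and the cases include the three-dimensional inversion-symmetric hinge states; see \cite{OSBPP26} for a recent case with a reflection.

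Our results apply to all dimensions, orders and shapes at once. Let $H$ be a gapped inversion-symmetric Hamiltonian on $\Z^d$, not necessarily periodic. A \emph{termination} of $H$ is a growing sequence of finite symmetric samples that coincide with $H$ in a region around the center and are otherwise arbitrary. After rescaling, the points near which the samples are not gapped form a compact set $Z=-Z$. We attach to $H$ a dyadic rational number $\nu(H)$, which is the symmetry-based indicator when $H$ is periodic. Let $\varphi(m)$ count the dimensions $1,\dots,m$ in which the symmetry class has a nontrivial entry in the periodic table. Suppose that a linear subspace of codimension $m-1$, or more generally the zero set of an odd map to $\R^{m-1}$, meets $Z$ in two disjoint compact pieces $Y$ and $-Y$. Theorem~\ref{main} states that $2^{\varphi(m)}\nu(H)$ is then an integer and that, whenever the boundary index takes values in a nontrivial group,
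\[
 (\text{index of the boundary states on }Y)\equiv 2^{\varphi(m)}\nu(H) \mod 2 .
\]
For centrally symmetric polytopes with arbitrary slopes and boundary terms, the left-hand side is a sum of Fredholm indices or spectral flows over half of the corners or hinges (Theorem~\ref{polytope} and Corollary~\ref{complex}). The two main theorems of \cite{Hayashi25} are the case of a square.

The converse is Theorem~\ref{order}. Put $m(H)=d$ if the strong invariant of $H$ is nonzero, and otherwise let $m(H)$ be the least $m$ with $2^{\varphi(m)}\nu(H)\in\Z$. Then
\[
 \min_{\text{terminations}}\dim Z=m(H)-1 ,
\]
and the minimum is attained for every symmetric convex shape. Thus the order of the phase is $d+1-m(H)$.

The proof of Theorem~\ref{main} uses the spectral localizer \cite{Loring15,LSB17}, with an arbitrary odd map in place of the position operator. We compute the signature of the localizer times the inversion in two ways, and obtain an operator analog of Borsuk's theorem that odd maps have odd degree. Several ingredients have precedents. Signatures of symmetry-reduced localizers were introduced as crystalline invariants in \cite{CLSB24}, and traces of a symmetry against the Fermi projection in \cite{MH19}. Our dimension count is close in spirit to the filling anomaly of \cite{BLH19}. General position functions appear in the first-order correspondence of \cite{MS26}, and localizers for hinge modes and crystalline phases in \cite{JM26,CGO26}. The converse combines the $K$-theory of Roe algebras \cite{Kubota17,EM19} with the dimensional reduction familiar from \cite{OSS19} and a slow interpolation akin to that of \cite{OPS24}.

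We note the limits of the results. The bulk has a spectral gap, and the inversion symmetry is exact. The inversion commutes with time reversal and anticommutes with the particle-hole and chiral symmetries. This is the type considered in \cite{Hayashi25}; for the other types our parity count vanishes, and we do not treat them. The terminations built for the converse add orbitals near the boundary, and we give no bound on their number.

Sect.~\ref{S2} introduces systems, localizers and local indices. Sect.~\ref{S3} states and proves the correspondence, and Sect.~\ref{S4} applies it to corners and hinges. Sect.~\ref{S5} proves the converse, and Sect.~\ref{S6} gives examples.

\section{Preliminaries}\label{S2}

\subsection{Clifford modules}
Let $\F$ be $\R$ or $\C$. A \emph{$(p,q)$-module} is a Hilbert space over $\F$ with mutually anticommuting unitaries $e_1,\dots,e_{p+q}$, of which $p$ have square $1$ and $q$ have square $-1$. A \emph{Hamiltonian} is a bounded self-adjoint operator anticommuting with every $e_i$. A \emph{gradation} is a Hamiltonian of square $1$. We fix $(p,q)$ and put $s=p-q$. The values $s=0,1$ for $\F=\C$ describe the classes A and AIII. The values $s=0,\dots,7$ for $\F=\R$ describe AI, BDI, D, DIII, AII, CII, C and CI \cite{Kitaev09}.

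A \emph{graded module} is a finite-dimensional module with a gradation. Let $K_s$ be the Grothendieck group of graded $(p,q)$-modules, modulo those having a second gradation that anticommutes with the first. We use the following facts from \cite{ABS64}. For $\F=\C$ the group $K_s$ is $\Z,0$ for $s\equiv0,1 \bmod 2$. For $\F=\R$ it is $\Z,\Z/2,\Z/2,0,\Z,0,0,0$ for $s\equiv0,\dots,7\bmod 8$. All irreducible graded modules have the same dimension $a_{p,q}$, and each generates $K_s$. One has $a_{p+1,q+1}=2a_{p,q}$, while $a_{p+1,q}$ is $2a_{p,q}$ if $K_s\ne0$ and $a_{p,q}$ otherwise. Writing $a=a_{p,q}$, we obtain by induction
\begin{equation}\label{dims}
 a_{p,q+m}=2^{m-\varphi(m)}a,\qquad \varphi(m)=\#\{1\le j\le m: K_{s-j}\neq0\}.
\end{equation}
If $K_s\ne0$, then $K_s/2K_s=\Z/2$, so every class has a parity. The parity of a graded module is that of its number of irreducible summands.

The following index of a pair is standard; compare \cite{AS69,Karoubi78}.

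\begin{lemma}\label{pair}
Let $A_0,A_1$ be invertible Hamiltonians with compact difference, and let $F_i=\sgn A_i$. The class $[A_0,A_1]\in K_s$ of $\Ker(F_0+F_1)$, graded by $F_0$, is additive under direct sums, vanishes if $A_0=A_1$, and is constant along norm-continuous paths of such pairs.
\end{lemma}

\begin{proof}
Only the last claim needs proof. The operator $B=(F_0+F_1)^2$ commutes with $F_0$, $F_1$ and the $e_i$, and $4-B=(F_0-F_1)^2$ is compact. On an eigenspace $B=2+2c$ with $|c|<1$, the operator $(F_1-cF_0)/\sqrt{1-c^2}$ is a gradation anticommuting with $F_0$. Hence, for $\delta\in(0,4)$ outside the spectrum of $B$, the spectral subspace $B<\delta$ represents $[A_0,A_1]$. This graded module varies continuously, so its class is locally constant.
\end{proof}

\subsection{Systems and gapless sets}
A \emph{lattice module} is an orthogonal sum $\cH=\bigoplus_{x\in\Z^d}\cH_x$ of finite-dimensional $(p,q)$-modules, possibly zero, each of which admits a gradation. The dimensions need not be bounded. An operator is \emph{on-site} if it preserves every $\cH_x$, and \emph{local} if it is a norm limit of bounded operators of finite range. For a function $\phi$ on $\R^d$, we write $\phi_n$ for multiplication by $\phi(x/n)$.

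A \emph{system} is a bounded sequence $T=(T_n)$ of Hamiltonians on lattice modules $\cH^n$ such that $\|[T_n,\phi_n]\|\to0$ for every bounded uniformly continuous $\phi$. It is \emph{finite} if, for some $C$, we have $\cH^n_x=0$ whenever $|x|>Cn$. In that case any continuous $\phi$ may be used. An operator of range $r$ is a sum of at most $(2r+1)^d$ diagonals, none of larger norm. Therefore a fixed local Hamiltonian is a system, and so is a bounded sequence of Hamiltonians of bounded range. Sums of systems, and their compressions to arbitrary sets of sites, are systems.

We call $T$ \emph{gapped on} $U\subset\R^d$ if there is $g>0$ such that $\|T_nv\|\ge g\|v\|$ for all large $n$ and all $v$ supported in $nU$. The \emph{gapless set} $Z(T)\subset\R^d\cup\{\infty\}$ consists of the points having no neighborhood on which $T$ is gapped. It is compact, and it omits $\infty$ if $T$ is finite.

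Let $\cQ$ be the algebra of bounded sequences of operators modulo null sequences. In $\cQ$, the element $T$ commutes with the functions $\phi$. Let $\Sigma\subset\R\times(\R^d\cup\{\infty\})$ be the joint spectrum of $T$ and $C(\R^d\cup\{\infty\})$. A gap on $U$ gives $\phi(T^2-g^2)\phi\ge0$ in $\cQ$ for real $\phi$ supported in $U$. Conversely, this inequality gives a gap on the set where $\phi=1$. Hence
\begin{equation}\label{joint}
 Z(T)=\{y:(0,y)\in\Sigma\}.
\end{equation}
Two systems \emph{agree on} $U$ if, for large $n$, they have the same modules and matrix elements over $nU$. If $U$ is open, their gapless sets then coincide in $U$. Indeed, $\phi T^2\phi=(\phi T\psi)(\psi T\phi)$ in $\cQ$ when $\psi=1$ on $\supp\phi$.

The homotopies of sequences used below are equicontinuous. If such a homotopy is invertible in $\cQ$, it therefore consists of invertible operators for all large $n$.

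\subsection{Localizers and local indices}
Let $\Lambda_m$ be the exterior algebra of $\F^m$ and $\epsilon$ its parity operator. Let $\gamma_j$ and $\rho_j$ be the sum and the difference of the $j$-th creation and annihilation operators. These $2m+1$ unitaries anticommute, with $\gamma_j^2=1$ and $\rho_j^2=-1$. The operators $e_i\otimes\epsilon$ and $1\otimes\rho_j$ make $\cH^n\otimes\Lambda_m$ a $(p,q+m)$-module. We abbreviate $1\otimes\gamma_j$ to $\gamma_j$, and write $\gamma$ when $m=1$.

Let $f\colon\R^d\to\R^m$ be continuous, and also bounded and uniformly continuous if $T$ is not finite. The \emph{localizer} is the system
\[
 L_n(f)=T_n\otimes\epsilon+\sum_{j=1}^m (f_j)_n\otimes\gamma_j .
\]
Under $\Lambda_m\otimes\Lambda_{m'}=\Lambda_{m+m'}$, the localizer of $L(f)$ with respect to $f'$ is $L(f,f')$. In $\cQ$ we have $L(f)^2=T^2+|f|^2$. For finite $T$, (\ref{joint}) thus gives
\[
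 Z(L(f))=Z(T)\cap f^{-1}(0).
\]
If this set is empty, the $L_n(f)$ are invertible for large $n$, with bounded inverses.

Let $T$ be finite, and let $Y\subset\R^d$ be a compact set such that $Z(T)\setminus Y$ is closed. Choose a continuous real function $\theta$ that is negative on $Z(T)\cap Y$ and positive on $Z(T)\setminus Y$. The \emph{local index} of $T$ on $Y$ is
\[
 \ind_n(T,Y)=[L_n(\theta),\gamma]\in K_{s-1}.
\]
Any two choices of $\theta$ give the same value for large $n$, by a linear homotopy.

For a Fredholm Hamiltonian $A$, let $\fred(A)\in K_{s-1}$ be the class of $\Ker A\otimes\Lambda_1$ graded by $-\gamma$. This is the Atiyah--Bott--Shapiro index of $A$. If $\F=\C$ and $p+q=1$, then $a_{p,q+1}=2$. The parity of $\fred(A)$ is then that of $\dim\Ker A$, and hence that of the Fredholm index of the off-diagonal part of $A$.

\begin{lemma}\label{localindex}
The following hold for large $n$.
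\begin{enumerate}
\item The local index is additive over disjoint sets $Y$.
\item Let $T'$ be a system, not necessarily finite, that agrees with $T$ near $Y$ and satisfies $Z(T')\subset Y$. Then $T'_n$ is Fredholm and $\ind_n(T,Y)=\fred(T'_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take continuous $\chi,\psi\colon\R^d\to[0,1]$ supported in a small neighborhood of $Y$, with $\chi=1$ on $Y$ and $\psi=1$ on $\supp\chi$. Put $\theta=1-2\chi$ and $\psi^t=1-t+t\psi$. In $\cQ$, the square of $\psi^tT\psi^t\otimes\epsilon+\theta\otimes\gamma$ is $(\psi^t)^4T^2+\theta^2$. This does not vanish on $\Sigma$, since $\psi^t=1$ and $T\ne0$ wherever $\theta=0$. Thus
\begin{equation}\label{cut}
 \ind_n(T,Y)=[\psi_nT_n\psi_n\otimes\epsilon+\theta_n\otimes\gamma,\ \gamma].
\end{equation}
The sites outside $n\supp\psi$ decouple and contribute nothing. For two disjoint sets, use sums of such functions with disjoint supports. The cross terms of $\psi_nT_n\psi_n$ tend to zero, which proves (1).

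For (2), the second entry in (\ref{cut}) may be replaced by $\psi_nT_n\psi_n\otimes\epsilon+\gamma$. We then replace $T$ by $T'$ and run the homotopy $\psi^t$ backwards in both entries, whose difference has finite rank. This gives
\[
 \ind_n(T,Y)=[T'_n\otimes\epsilon+(1-2\chi_n)\otimes\gamma,\ T'_n\otimes\epsilon+\gamma].
\]
Since $\infty\notin Z(T')$, there is $g>0$ such that, for large $n$, the operator $T_n'$ is bounded below by $g$ on a subspace of finite codimension. Its spectral projection for $(-g,g)$ therefore has finite rank. Take an even continuous function $b$ supported in $(-g,g)$ with $b(0)=1$. Both $\chi$ and $b(T')$ equal $1$ on the part of the joint spectrum where $T'=0$. So we may deform $\chi_n$ linearly to $b(T'_n)$. For fixed $n$, we deform $b(T'_n)$ linearly to the projection onto $\Ker T'_n$. The two entries now coincide off $\Ker T'_n\otimes\Lambda_1$, and on this space they are $-\gamma$ and $\gamma$.
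\end{proof}

\section{Bulk-boundary correspondence}\label{S3}

\subsection{Setup}
An \emph{inversion} on a lattice module is a gradation $I$ with $I\cH_x=\cH_{-x}$. In particular, $I$ anticommutes with the $e_i$. A \emph{bulk Hamiltonian} is an invertible local Hamiltonian $H$ together with an inversion $I$ that commutes with it.

\begin{definition}
A \emph{termination} of $H$ is a finite system $(H_n)$ with inversions $I_n$ commuting with $H_n$, such that $(H_n,I_n)$ agrees with $(H,I)$ on a neighborhood of $0\in\R^d$.
\end{definition}

The compressions of $H$ to $n\Omega$, for a bounded symmetric neighborhood $\Omega$ of $0$, are one example. The gapless set $Z$ of any termination satisfies $Z=-Z$ and $0\notin Z$. From now on, $L_n(f)$ denotes the localizer of a termination. If $f$ is odd, it commutes with the gradation $\hat I_n=I_n\otimes\epsilon$. Since $0\notin Z$, the operator $L_n(\id)$ is invertible for large $n$. Writing $\sig$ for the signature, we put
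\[
 \tau(H)=2^{-d}\sig\bigl(\hat I_nL_n(\id)\bigr),\qquad
 \nu(H)=\frac{\dim\cH_0-\tau(H)}{2a},
\]
\[
 \Ind(H)=[L_n(\id),\gamma_d]\in K_{s-d}.
\]
We call $\nu(H)$ the \emph{indicator}. The class $\Ind(H)$ is the \emph{strong invariant} in its localizer form \cite{Loring15,LSB17}; its definition does not involve the inversion.

\begin{proposition}\label{bulk}
\begin{enumerate}
\item For large $n$, these invariants depend neither on $n$ nor on the termination. They are additive under direct sums and constant along norm-continuous paths of bulk Hamiltonians.
\item If $H$ has finite range and $\sup_x\dim\cH_x<\infty$, then
\[
 \tau(H)=\sum_{x\in\Z^d}\Tr\,(I\sgn H)_{xx},
\]
and the sum converges absolutely.
\item Let $H$ be periodic with a continuous symbol on $\T^d$, and let $(Iv)_x=I_0v_{-x}$. If $N(\Gamma)$ is the number of negative eigenvalues of $I_0H(\Gamma)$, then
\[
 \nu(H)=\frac{1}{2^da}\sum_{\Gamma\in\{\pm1\}^d}N(\Gamma).
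\]
\end{enumerate}
\end{proposition}

To compare (3) with the usual indicator, let $\F=\C$, and let $n_-(\Gamma)$ count the occupied states of odd parity at $\Gamma$. Then $N(\Gamma)=c-2n_-(\Gamma)$, where $c$ is the number of occupied bands plus $\dim\Ker(I_0+1)$. In class A we have $a=1$. In class AIII we have $a=2$, and $c=\dim\cH_0$ is even. Hence, modulo $\Z$,
\begin{equation}\label{usual}
 \nu(H)\equiv-2^{1-d}\sum_\Gamma n_-(\Gamma)\quad(\text{A}),\qquad
 \nu(H)\equiv-2^{-d}\sum_\Gamma n_-(\Gamma)\quad(\text{AIII}).
\end{equation}

\begin{theorem}[Bulk-boundary correspondence]\label{main}
Let $Z$ be the gapless set of a termination of $H$, and let $m\geq1$. Let $f\colon\R^d\to\R^{m-1}$ be odd and continuous. Suppose that
\[
 Z\cap f^{-1}(0)\subset Y\cup(-Y)
\]
for a compact set $Y$ disjoint from $-Y$. Then $2^{\varphi(m)}\nu(H)$ is an integer. If $K_{s-m}\ne0$, then for all large $n$
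\[
 \ind_n(L(f),Y)\equiv2^{\varphi(m)}\nu(H)\mod2 .
\]
\end{theorem}

For $m=1$, the left-hand side is the index of the zero modes of $H_n$ near $Y$. In general it is the index of $(m-1)$-dimensional boundary states crossing $f^{-1}(0)$ at $Y$. This corresponds to order $d-m+1$.

\subsection{Proof of Proposition~\ref{bulk}}
(1) Let $\psi\colon\R^d\to[0,1]$ be even and continuous, equal to $1$ near $0$, with compact support in the region of agreement. Put $\psi^t=1-t+t\psi$. The localizer of $\psi^t_nH_n\psi^t_n$ with respect to $\id$ is invertible in $\cQ$ for all $t\in[0,1]$. So we may replace $H_n$ by $\psi_nH\psi_n$.

The sites outside $n\supp\psi$ now decouple, and on them the localizer is $\sum_j x_j\gamma_j/n$. They do not contribute to $\tau$, because $\hat I_n\sum_jx_j\gamma_j$ anticommutes with $1\otimes\epsilon$. They do not contribute to $\Ind$ either. Indeed, if $F_x$ is a gradation of the site $x$, then $\sum_jx_j\gamma_j$ and $\gamma_d$ both anticommute with $F_x\otimes\epsilon$, so both are homotopic to it.

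The invariants are therefore computed by
\[
 \psi(x/r)H\psi(x/r)\otimes\epsilon+\sum_j (x_j/r)\otimes\gamma_j
\]
at $r=n$, on any finite symmetric set of sites containing $r\supp\psi$. This operator is continuous in the real parameter $r$. Its square is at least $\|H^{-1}\|^{-2}\psi(x/r)^4+|x/r|^2-o(1)$ as $r\to\infty$, so it is invertible for all large $r$. The estimate is uniform along a compact path of bulk Hamiltonians, and one $\psi$ serves for any two terminations. This proves (1), additivity being clear.

(2) Use the compressions to balls of radius $n$, and write $L_n=L_n(\id)$. Then $2^d\tau(H)=\Tr(\hat I_n\sgn L_n)$. The $L_n$ have bounded range. For large $n$ their spectra, and that of $H$, lie in a fixed compact subset of $\R\setminus\{0\}$. On this set, $\sgn$ is approximated by polynomials with an error exponentially small in the degree. Hence $\|(\sgn L_n)_{-x,x}\|\le Ce^{-c|x|}$ uniformly in $n$, and each matrix element of $\sgn L_n$ converges to that of $\sgn H\otimes\epsilon$. Dominated convergence gives (2).

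(3) The Fej\'er means of the symbol preserve the symmetries and converge uniformly. By (1), we may thus assume that $H$ has finite range. The sum of the Fourier coefficients of $\sgn H$ over $2\Z^d$ is $2^{-d}\sum_\Gamma\sgn H(\Gamma)$. By (2), we get $\tau(H)=2^{-d}\sum_\Gamma(\dim\cH_0-2N(\Gamma))$, which is (3).
\qed

\subsection{Proof of Theorem~\ref{main}}
The theorem rests on the following analog of Borsuk's theorem.

\begin{proposition}\label{borsuk}
Let $m\ge0$, and let $f\colon\R^d\to\R^m$ be an odd continuous map with no zero on $Z$. Then, for large $n$,
\begin{equation}\label{signature}
 \sig\bigl(\hat I_nL_n(f)\bigr)=2^m\tau(H),
\end{equation}
and $2^{\varphi(m)}\nu(H)\in\Z$. If $m\ge1$ and $K_{s-m}\ne0$, then $[L_n(f),\gamma_m]\equiv2^{\varphi(m)}\nu(H)\bmod2$.
\end{proposition}

\begin{proof}
The maps $y\mapsto(f(y)\cos t,\ y\sin t)\in\R^{m+d}$, for $0\le t\le\pi/2$, are odd and have no zero on $Z$. Their localizers are invertible for large $n$ and commute with $\hat I_n$. So the signature of the product with $\hat I_n$ does not depend on $t$. At $t=0$ this product is $\hat I_nL_n(f)\otimes1_{\Lambda_d}$. At $t=\pi/2$ it is $\hat I_nL_n(\id)\otimes1_{\Lambda_m}$, after a permutation of coordinates. This proves (\ref{signature}).

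Let $F=\sgn L_n(f)$. The gradations $F$ and $\hat I_n$ commute, so $E=\Ker(F+\hat I_n)$ is the $(-1)$-eigenspace of $\hat I_nF$. It is a graded $(p,q+m)$-module, and (\ref{signature}) gives
\[
 \dim E=2^{m-1}\bigl(\dim\cH^n-\tau(H)\bigr).
\]
The sites $x\neq0$ come in pairs $\pm x$, and each has dimension divisible by $a$. Hence $\dim\cH^n=\dim\cH_0+2aj_n$ with $j_n\in\Z$. By (\ref{dims}), the number of irreducible summands of $E$ is
\[
 \dim E/a_{p,q+m}=2^{\varphi(m)}\bigl(\nu(H)+j_n\bigr).
\]
This proves the integrality.

If $m\ge1$, the gradations $\gamma_m$ and $\hat I_n$ anticommute, so they are joined by the gradations $\gamma_m\cos t+\hat I_n\sin t$. Thus $[L_n(f),\gamma_m]=[F,\hat I_n]$ is the class of $E$. If moreover $K_{s-m}\neq0$, then $\varphi(m)\ge1$, and the term $j_n$ does not affect the parity.
\end{proof}

In the situation of Theorem~\ref{main}, choose an odd continuous function $\theta$ that is negative on $Y$. The odd map $(f,\theta)\colon\R^d\to\R^m$ has no zero on $Z$, and by definition
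\[
 \ind_n(L(f),Y)=[L_n(f,\theta),\gamma_m].
\]
Proposition~\ref{borsuk} now gives the theorem. \qed

\medskip
Taking $f=\id$ in Proposition~\ref{borsuk}, we also obtain the first-order formula
\begin{equation}\label{strong}
 2^{\varphi(d)}\nu(H)\in\Z,\qquad \Ind(H)\equiv2^{\varphi(d)}\nu(H)\mod 2\quad\text{if }K_{s-d}\ne0 .
\end{equation}

\section{Bulk-corner and bulk-hinge correspondence}\label{S4}

\subsection{Setup}
Let $1\le k\le d$ and $m=d-k+1$, and write $y=(y',y'')\in\R^k\times\R^{m-1}$. Let $Q=-Q$ be a convex polytope in $\R^k$ with nonempty interior and vertices $\pm v_1,\dots,\pm v_l$. Its facets may have irrational slopes. For a face $F$, let $C_F$ be the intersection of the closed half-spaces defining the facets that contain $F$; thus $C_Q=\R^k$.

For each proper face $G$, we allow boundary terms $V^G_n$. These are Hamiltonians on $\cH$ with bounded norms and ranges, supported within a bounded distance of $n\aff(G)\times\R^{m-1}$, and satisfying $IV_n^GI=V_n^{-G}$. The model of the face $F$ is
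\[
 H^F_n=\text{the compression of }H+\sum_{G\supset F}V_n^G\text{ to }nC_F\times\R^{m-1}.
\]

\begin{assumption}[Spectral gap condition]\label{gap}
For every face $F$ of positive dimension, the operators $H^F_n$ are invertible for large $n$, with bounded inverses.
\end{assumption}

Put $\beta(y)=y''/\max(1,|y''|)$. For a vertex $v$, let $L^v$ be the localizer of $H^v$ with respect to $\beta$. When $k=d$, this is just the corner Hamiltonian $H^v$.

\begin{theorem}\label{polytope}
Under Assumption~\ref{gap}, the operators $L^v_n$ are Fredholm for large $n$, and $2^{\varphi(m)}\nu(H)\in\Z$. If $K_{s-m}\ne0$, then for large $n$
\[
 \sum_{i=1}^l\fred(L^{v_i}_n)\equiv2^{\varphi(m)}\nu(H)\mod2 .
\]
\end{theorem}

\begin{corollary}\label{complex}
Let $\F=\C$, let $H$ be periodic with a continuous symbol, and suppose that Assumption~\ref{gap} holds. In each of the following cases, $\mu=2^{1-k}\sum_\Gamma n_-(\Gamma)$ is an integer, and the congruence holds for large $n$.
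\begin{enumerate}
\item In class AIII with chiral operator $\Pi$ and $d=k$,
\[
 \sum_{i=1}^l\Tr\bigl(\Pi|_{\Ker H^{v_i}_n}\bigr)\equiv\mu\mod2 .
\]
\item In class A with $d=k+1$, if the $V^G_n$ are invariant under translations along the last axis,
\[
 \sum_{i=1}^l\flow\{H^{v_i}_n(t)\}_{t\in\T}\equiv\mu\mod2 ,
\]
where $t$ is the momentum along that axis and $\flow$ is the spectral flow.
\end{enumerate}
\end{corollary}

\begin{remark}
Take $Q=[-1,1]^2$ and $V^G_n=0$. The $H^F_n$ are then lattice translates of the bulk, half-plane and quarter-plane operators. For rational symbols, Corollary~\ref{complex} becomes the bulk-corner and bulk-hinge theorems of \cite{Hayashi25}. More generally, if $V^G_n=0$ and the vertices of $Q$ are lattice points, then the indices in the corollary do not depend on $n$.
\end{remark}

\subsection{Proof of Theorem~\ref{polytope}}
Let $H_n$ be the compression of $H+\sum_GV^G_n$ to $n(Q\times[-1,1]^{m-1})$. This is a termination of $H$. Since $\aff(G)\cap Q=G$, it agrees with $H^F$ near $(y',0)$ whenever $y'$ is in the relative interior of $F$. By Assumption~\ref{gap}, the set $Z\cap\beta^{-1}(0)$ is contained in $\{(\pm v_i,0)\}$. Moreover, $L(\beta)$ agrees with $L^v$ near $(v,0)$.

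Fix a vertex $v$ and $\delta>0$. Each direction at $v$ lies in an open cone $U$ with apex $v$ that has one of two properties. Either $U$ misses $C_v$, or $H^v$ agrees on $\{y'\in U,\ |y'-v|>\delta\}$ with some $H^F$, where $\dim F>0$. Finitely many such cones cover all directions. Choose bounded Lipschitz functions of $y'$, supported well inside these truncated cones, whose squares sum to $1$ on $\{|y'-v|\geq2\delta\}$. They commute with $H^v$ in $\cQ$, so $H^v$ is gapped on $\{|y'-v|>2\delta\}$. Since $\delta$ is arbitrary and $(L^v)^2=(H^v)^2+|\beta|^2$ in $\cQ$, we get $Z(L^v)\subset\{(v,0)\}$.

Now apply Theorem~\ref{main} with $f=\beta$ and $Y=\{(v_1,0),\dots,(v_l,0)\}$, and use Lemma~\ref{localindex}. \qed

\subsection{Proof of Corollary~\ref{complex}}
In both cases $\varphi(m)=1$ and $K_{s-m}=\Z$, and (\ref{usual}) gives $2\nu(H)\equiv-\mu \bmod 2$. This proves (1).

For (2), write $A_n=H^v_n$. The operator $L^v_n$ is unitarily equivalent to the off-diagonal operator with entries $A_n\pm i\beta_n$. It remains to show that the Fredholm index of $A_n+i\beta_n$ is the spectral flow of $A_n(t)$, up to sign.

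By the previous proof, there is $g>0$ such that, for large $n$, every $A_n(t)$ has a finite-rank spectral projection for $(-g,g)$. Let $\sat(\lambda)=\lambda/\max(1,|\lambda|)$ and $\alpha(\lambda)=\frac\pi2\sat(2\lambda/g)$. Then $\cos\alpha(A_n(t))$ is a norm-continuous family of compact operators. So the product of $\cos\alpha(A_n)$ with a finitely supported function of $x_d$ is compact.

Modulo null sequences and sequences of compact operators, $A$ and $\beta$ therefore commute and satisfy $(1-\beta^2)\cos\alpha(A)=0$. Consider the line segment from $A+i\beta$ to $\sin\alpha(A)+i\beta\cos\alpha(A)$. On the joint spectrum, its real part vanishes only where $A=0$, and there its imaginary part is $\beta=\pm1$. Thus the segment consists of Fredholm operators for large $n$.

Let $P$ be the projection onto $x_d\ge0$, and let $w=\sin\alpha(A_n)+i\cos\alpha(A_n)$. Modulo compact operators, the endpoint of the segment is $Pw+(1-P)w^*$. Multiplying on the right by the unitary $w$ gives $Pu+1-P$, where $u=-\exp(-2i\alpha(A_n))$ and $u(t)-1$ is compact. By the Toeplitz index theorem, the index is the winding number of $u(t)$ up to sign. This winding number is, up to sign, the spectral flow of $A_n(t)$ \cite{AS69,Phillips96}. \qed

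\section{The order of a phase}\label{S5}

\subsection{Setup}
Put $m(H)=d$ if $\Ind(H)\ne0$. Otherwise put
\[
 m(H)=\min\{m\ge0:2^{\varphi(m)}\nu(H)\in\Z\},
\]
which is less than $d$ by (\ref{strong}). We regard $\R^m$ as the span of the first $m$ coordinate axes. For sets, $\dim$ denotes the covering dimension, with $\dim\varnothing=-1$.

\begin{theorem}\label{order}
Let $H$ be a bulk Hamiltonian.
\begin{enumerate}
\item Every termination of $H$ satisfies $\dim Z\ge m(H)-1$.
\item Let $\Omega=-\Omega$ be a bounded open set containing $0$. There is a termination supported in $n\Omega$, which coincides with $H$ outside a boundary layer of width independent of $n$, such that $Z\subset\partial\Omega\cap\R^{m(H)}$.
\end{enumerate}
\end{theorem}

If $\Omega$ is convex, then $\partial\Omega\cap\R^{m(H)}$ is a sphere of dimension $m(H)-1$, so the bound in (1) is attained. For polytopes, we recover the usual notion of order.

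\begin{corollary}\label{skeleton}
Let $P=-P$ be a convex polytope in $\R^d$ with nonempty interior, and let $1\le k\le d+1$. There is a termination supported in $nP$ whose gapless set lies in the union of the faces of codimension $k$ if and only if $k\le d+1-m(H)$.
\end{corollary}

\subsection{The lower bound}\label{S5.2}
Suppose that $0$ lies in the unbounded component of $\R^d\setminus Z$. Move a point $z$ within this component from $0$ to $(0,\dots,0,-R)$, where $R$ is large. The localizers of the maps $y\mapsto y-z$ remain invertible. The final map has positive last coordinate on the whole rescaled sample, so its localizer is linearly homotopic to $\gamma_d$ through invertible operators. Hence $\Ind(H)=0$. A compact set of dimension at most $d-2$ does not separate $\R^d$ \cite[Chapter~IV]{HW41}. This proves Theorem~\ref{order}(1) when $\Ind(H)\neq0$.

Now let $\Ind(H)=0$ and $m=\dim Z+1$. The vector bundle $(Z\times\R^m)/{\pm}$ over the compact metric space $Z/{\pm}$ has rank greater than the dimension of its base. It therefore has a nowhere vanishing section, that is, an odd map $Z\to\R^m\setminus\{0\}$. Extend this map continuously to $\R^d$ and take its odd part. Proposition~\ref{borsuk} gives $2^{\varphi(m)}\nu(H)\in\Z$, so $m\ge m(H)$. \qed

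\subsection{Stable equivalence}
Two bulk Hamiltonians on $\Z^j$ are \emph{equivalent} if, after adding on-site bulk Hamiltonians and applying an on-site unitary isomorphism, they are joined by a norm-continuous path of bulk Hamiltonians. Let $\cG_j$ be the set of classes, and define $\cG^0_j$ in the same way without inversions.

Both are abelian groups under direct sum. Indeed, on $\cH\otimes\F^2$, with generators $e_i\otimes\sigma_3$ and inversion $I\otimes1$, the path $H\otimes\sigma_3\cos t+1\otimes\sigma_1\sin t$ joins $H\oplus(-H)$ to an on-site Hamiltonian. Here $\sigma_1,\sigma_3$ are the real Pauli matrices. We have $\cG_0=0$, and extension by zero gives maps $\cG_{j-1}\to\cG_j$.

An on-site bulk Hamiltonian has a termination with $Z=\varnothing$. By Propositions~\ref{bulk} and \ref{borsuk} and Sect.~\ref{S5.2}, we thus obtain homomorphisms
\[
 \nu\colon\cG_j\to\R/\Z,\qquad\Ind\colon\cG^0_j\to K_{s-j}\qquad(j\geq1).
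\]
Formula (\ref{signature}), applied to a coordinate projection, shows that $\nu$ is compatible with the maps $\cG_{j-1}\to\cG_j$.

\begin{lemma}\label{move}
Let $\sigma\colon\Z^j\to\Z^j$ be odd, with $\sigma(x)-x$ bounded. Moving each $\cH_x$ to the site $\sigma(x)$ does not change the class of $H$ in $\cG_j$.
\end{lemma}

\begin{proof}
Choose gradations $F_x$ of $\cH_x$ with $F_0=I|_{\cH_0}$ and $F_{-x}=IF_xI$. Their sum $F$ is an on-site bulk Hamiltonian on $\cH$ and also on the moved copy $\cH'$. The rotations of $\cH\oplus\cH'$ have finite range and commute with the symmetries. They join $H\oplus F$ to $F\oplus H$.
\end{proof}

Let $A_t$, $t\in[-1,1]$, be a norm-continuous path of invertible local Hamiltonians. For a positive integer $M$, put $\chi_i(t)=\max(0,1-|Mt-i|)^{1/2}$. For a function $u$ from the lattice to $[-1,1]$, define
\[
 A[u]=\sum_{|i|\le M}\chi_i(u)A_{i/M}\chi_i(u).
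\]

\begin{lemma}\label{slow}
There are $M$ and $\eta,g>0$ such that $|A[u]|\ge g$ for every $\eta$-Lipschitz $u$.
\end{lemma}

\begin{proof}
Choose $g$ with $|A_t|\ge3g$ for all $t$, and then $M$ with $\|A_{(i+1)/M}-A_{i/M}\|\le g/2$ for all $i$. As $\eta\to0$, the finitely many commutators $[A_{i/M},\chi_{i'}(u)]$ tend to zero uniformly in $u$. Since $\sum_i\chi_i^2=1$ on $[-1,1]$ and $\chi_i\chi_{i'}=0$ for $|i-i'|>1$, we have
\[
 \chi_i(u)A[u]=(A_{i/M}+R_i)\chi_i(u)+o(1),\qquad\|R_i\|\le g .
\]
Hence $\|A[u]v\|=(\sum_i\|\chi_i(u)A[u]v\|^2)^{1/2}\ge(2g-o(1))\|v\|$.
\end{proof}

For a Hamiltonian $J$ on a lattice module $\cK$, let $J^r$ be the same operator on the module with sites $\cK^r_x=\cK_{-x}$ and generators $-e_i$. Exchanging the two summands is an inversion for $J\oplus J^r$.

\begin{lemma}\label{reduce}
Let $j\geq1$.
\begin{enumerate}
\item An element of $\cG_j$ that vanishes in $\cG^0_j$ comes from $\cG_{j-1}$.
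\item For every invertible local Hamiltonian $J$ on $\Z^j$, the class of $J\oplus J^r$ vanishes in $\cG_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_t$, $t\in[0,1]$, be a path from $H\oplus F$ to an on-site Hamiltonian, where $F$ is on-site and no inversion is imposed. After adding the constant summand $F^r$, we may assume that $A_0$ is a bulk Hamiltonian equivalent to $H$. Extend the path to $[-1,1]$ by $A_{-t}=IA_tI$, and put $u(x)=\sat(\eta x_j)$.

Since $u$ is odd, $A[\lambda u]$ commutes with $I$. By Lemma~\ref{slow}, the family $A[\lambda u]$, $\lambda\in[0,1]$, is a path of bulk Hamiltonians from $A_0$ to $A[u]$. Every site with $|x_j|\ge1/\eta$ is invariant under $A[u]$, because $A_{\pm1}$ are on-site. We discard these sites and use Lemma~\ref{move} to collapse the remaining slab onto $\Z^{j-1}$.

(2) In $\Z^{j+1}$, let $S$ be the sum of copies of $J$ at heights $1,2,\dots$ and copies of $J^r$ at heights $-1,-2,\dots$. Move every layer one step toward height zero. Lemma~\ref{move} gives $[S]=[S]+[J\oplus J^r]$.
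\end{proof}

\subsection{Dirac models}\label{S5.4}
Let $j\geq1$, and let $E$ be an irreducible graded $(p,q+j)$-module with gradation $F$ and additional generators $r_1,\dots,r_j$. Let $S_i$ be the shifts on $\ell^2(\Z^j)$. On $\ell^2(\Z^j)\otimes E$, take $I_0=F$ and
\[
 D_j=\frac12\sum_{i=1}^j(S_i-S_i^*)\otimes r_i+\Bigl(j-1-\frac12\sum_{i=1}^j(S_i+S_i^*)\Bigr)\otimes F .
\]
The symbol of $D_j^2$ is $\sum_i\sin^2\xi_i+(j-1-\sum_i\cos\xi_i)^2>0$, so $D_j$ is a bulk Hamiltonian. The scalar $I_0D_j(\Gamma)=j-1-\sum_i\Gamma_i$ is negative only at $\Gamma=(1,\dots,1)$. Proposition~\ref{bulk}(3) and (\ref{dims}) give
\begin{equation}\label{dirac}
 \nu(D_j)=2^{-\varphi(j)} .
\end{equation}
By (\ref{strong}), $\Ind(D_j)$ is odd whenever $K_{s-j}\neq0$.

We need two published results. First, let $\cR$ be the Roe algebra of $\Z^j$ over $\F$, the norm closure of the finite-range operators on $\ell^2(\Z^j,\ell^2)$ with compact matrix elements. Then $K_s(\cR)\cong K_{s-j}$ \cite{EM19}; see also \cite{Kubota17}. Second, fix a nonzero graded $(p,q)$-module $W$ having a second gradation that anticommutes with the first. For a unital $C^*$-algebra $\mathcal A$ over $\F$, van Daele's description \cite{vD88,Kellendonk17} identifies $K_s(\mathcal A)$ with the homotopy classes of invertible Hamiltonians in $\mathcal A\otimes\mathrm{End}(W^{\oplus N})$, stabilized by adding copies of the gradation of $W$.

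\begin{lemma}\label{nonequiv}
For $j\ge1$, the map $\Ind\colon\cG^0_j\to K_{s-j}$ is injective. Every element whose image lies in $2K_{s-j}$ has the form $[J\oplus J^r]$.
\end{lemma}

\begin{proof}
The algebra $\cR$ is the inductive limit, over all functions $N\colon\Z^j\to\mathbb N$, of the unital algebras of local operators on $\bigoplus_x\F^{N(x)}$. Continuity of $K$-theory and van Daele's description give a homomorphism $\pi\colon K_{s-j}\cong K_s(\cR)\to\cG^0_j$. It is surjective, because every graded module is a direct summand of some $W^{\oplus N}$. If $K_{s-j}=0$, there is nothing more to prove.

Otherwise $\Ind(D_j)$ is odd, so $\Ind\circ\pi$ is multiplication by an odd integer on $\Z$ or $\Z/2$. Hence $\pi$ is an isomorphism, $\Ind$ is injective, and every element of even index has the form $2[J]$. The automorphism $[J]\mapsto[J^r]$ fixes the nonzero class $[D_j]$, since $I$ identifies $D_j$ with $D_j^r$. It is therefore the identity, and $2[J]=[J\oplus J^r]$.
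\end{proof}

\subsection{Proof of Theorem~\ref{order}(2)}
Write $m=m(H)$. We first show that $[H]\in\cG_d$ comes from $\cG_m$. This is trivial if $m=d$. Otherwise $\Ind(H)=0$, and $[H]$ comes from $\cG_{d-1}$ by Lemmas~\ref{nonequiv} and \ref{reduce}(1).

Suppose that $[H]$ comes from $\xi\in\cG_j$, where $m<j<d$. Then $2^{\varphi(j-1)}\nu(\xi)=0$ in $\R/\Z$. By (\ref{strong}) in dimension $j$, we have $\Ind(\xi)\in2K_{s-j}$. By Lemma~\ref{nonequiv}, there is $J$ such that $\xi-[J\oplus J^r]$ vanishes in $\cG^0_j$. By Lemma~\ref{reduce}, this element comes from $\cG_{j-1}$ and still maps to $[H]$. Descending induction proves the claim.

We thus have a path $A_t$, $t\in[0,1]$, of bulk Hamiltonians on a lattice module $\cH\oplus\cK$ with two properties. First, $A_0=H\oplus F$ with $F$ on-site. Second, every site outside $\Z^m$ is invariant under $A_1$. Put $A_t=A_0$ for $t<0$, take $M,\eta,g$ from Lemma~\ref{slow}, and let
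\[
 u_n(x)=\min\bigl(1,\max(0,\,2-\eta\dist(x,\R^d\setminus n\Omega))\bigr).
\]
The operators $A[u_n]$ form a system, commute with the inversion, and satisfy $|A[u_n]|\ge g$. Let $P_n$ project onto the spaces $\cH_x$ with $x\in n\Omega$ and the spaces $\cK_x$ with $x\in n\Omega$ and $u_n(x)>0$. Let $H_n$ be the compression of $A[u_n]$ to the range of $P_n$. This is a termination, and it coincides with $H$ at distance greater than $2/\eta$ from the complement of $n\Omega$.

The spaces $\cK_x$ with $u_n(x)=0$ are invariant under $A[u_n]$, and so are the sites outside $n\Omega\cup\Z^m$. Hence the range of $B_n=(1-P_n)A[u_n]P_n$ is supported in $\Z^m\setminus n\Omega$. Let $U$ be a compact subset of $\overline\Omega$ that misses $\partial\Omega\cap\R^m$. Choose a compactly supported continuous function $\psi$ equal to $1$ on $U$ and to $0$ on $\R^m\setminus\Omega$. Then $B_n\psi_n=[B_n,\psi_n]\to0$. For $v$ in the range of $P_n$ and supported in $nU$, we get
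\[
 \|H_nv\|\ge\|A[u_n]v\|-\|B_n\psi_nv\|\ge(g-o(1))\|v\|.
\]
Therefore $Z\subset\partial\Omega\cap\R^m$. \qed

\subsection{Proof of Corollary~\ref{skeleton}}
Necessity follows from Theorem~\ref{order}(1). For sufficiency, take the termination of Theorem~\ref{order}(2) for the interior of $P$, and write $m=m(H)$. The set $\partial P\cap\R^m$ lies in the $(m-1)$-skeleton of a symmetric subdivision of $\partial P$. Apply cellular approximation on $\partial P/{\pm}$ and lift the homotopy to $\partial P$. This deforms the identity, through odd maps, to a map carrying $\partial P\cap\R^m$ into the $(m-1)$-skeleton of $P$.

Run this homotopy radially in a collar of $\partial P$. We obtain an odd continuous map $\sigma\colon P\to P$ that is the identity off the collar and preserves the collar. Move each site $x$ to a lattice point of $nP$ nearest to $n\sigma(x/n)$, making symmetric choices. In $\cQ$, this replaces each function $\phi$ by $\phi\circ\sigma$. The result is a termination, and by (\ref{joint}) its gapless set is $\sigma(Z)$. This set lies in the $(m-1)$-skeleton, and $m-1\le d-k$. \qed

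\section{Examples}\label{S6}

\subsection{The orders that occur}
If $m(H)\ge1$, then $K_{s-m(H)}\ne0$ by the definition of $m(H)$. Conversely, let $1\le m\le d$ with $K_{s-m}\neq0$, and let $H$ be the periodic Hamiltonian on $\Z^d$ whose symbol is that of $D_m$. The computation leading to (\ref{dirac}) gives $\nu(H)=2^{-\varphi(m)}$. If $m=d$, then $\Ind(H)\ne0$. If $m<d$, the compression to a cube is gapped on the open faces normal to the last axis, so $\Ind(H)=0$ by Sect.~\ref{S5.2}. In both cases $m(H)=m$.

For $d=3$, this gives the following table. The second row is the order of the cyclic group of values of $\nu$ in $\R/\Z$.
\[
\begin{array}{c|cc|cccccccc}
\text{class}&\text{A}&\text{AIII}&\text{AI}&\text{BDI}&\text{D}&\text{DIII}&\text{AII}&\text{CII}&\text{C}&\text{CI}\\ \hline
2^{\varphi(3)}&2&4&1&2&4&8&4&4&2&2\\
\text{orders}&2&1,3&-&3&2,3&1,2,3&1,2&1,3&2&1
\end{array}
\]

\subsection{Three-dimensional insulators}
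In class A, suppose that $\sum_\Gamma n_-(\Gamma)\equiv2\bmod4$, so that $\nu\equiv\frac12$. Since $\varphi(1)=0$, Proposition~\ref{borsuk} shows that the gapless set of every termination meets the zero set of every odd continuous real function. In particular, it meets every plane through the center, even for a smooth sample with no hinges.

In class AII, let $\Theta$ be the time reversal and put $\rho=\sigma_1\sigma_3$. Regard the complex Hilbert space as real and tensor it with $\R^2$. The operators $1\otimes\sigma_1$, $i\otimes\rho$, $\Theta\otimes\rho$ and $i\Theta\otimes\rho$ make it a $(4,0)$-module, with Hamiltonian $H\otimes\sigma_3$, inversion $I\otimes\sigma_3$ and $a=8$. Let $\kappa$ be the total number of occupied Kramers pairs of odd parity at the eight fixed momenta. Proposition~\ref{bulk}(3) gives $\nu\equiv-\kappa/4$, and (\ref{strong}) is the Fu--Kane formula \cite{FK07}. If $\kappa\equiv2\bmod4$, consider any centrally symmetric polygonal prism satisfying Assumption~\ref{gap}. Theorem~\ref{polytope} shows that the $\Z/2$-indices of half of its hinges sum to one. If $\kappa\equiv0\bmod4$, Theorem~\ref{order} provides a completely gapped termination.

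\subsection{The hypothesis on the sites}
We have required every site to admit a gradation. In class AIII, this means that each site has equally many orbitals of the two chiralities. The requirement cannot be dropped from the corner formula. Attach one decoupled zero-energy orbital with $\Pi=1$ to a corner, and its inversion image to the opposite corner. The bulk is unchanged, while the sum in Corollary~\ref{complex}(1) changes by one.

\begin{thebibliography}{99}

\bibitem{ABS64} Atiyah, M.F., Bott, R., Shapiro, A.: Clifford modules. Topology \textbf{3}, suppl.~1, 3--38 (1964)

\bibitem{AS69} Atiyah, M.F., Singer, I.M.: Index theory for skew-adjoint Fredholm operators. Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{37}, 5--26 (1969)

\bibitem{BBH17} Benalcazar, W.A., Bernevig, B.A., Hughes, T.L.: Quantized electric multipole insulators. Science \textbf{357}, 61--66 (2017)

\bibitem{BLH19} Benalcazar, W.A., Li, T., Hughes, T.L.: Quantization of fractional corner charge in $C_n$-symmetric higher-order topological crystalline insulators. Phys. Rev. B \textbf{99}, 245151 (2019)

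\bibitem{CLSB24} Cerjan, A., Loring, T.A., Schulz-Baldes, H.: Local markers for crystalline topology. Phys. Rev. Lett. \textbf{132}, 073803 (2024)

\bibitem{CGO26} Chaou, A.Y., Grushin, A.G., d'Ornellas, P.: Simple invariants for band topology. arXiv:2609.07775 (2026)

\bibitem{EM19} Ewert, E.E., Meyer, R.: Coarse geometry and topological phases. Comm. Math. Phys. \textbf{366}, 1069--1098 (2019)

\bibitem{FK07} Fu, L., Kane, C.L.: Topological insulators with inversion symmetry. Phys. Rev. B \textbf{76}, 045302 (2007)

\bibitem{Geier18} Geier, M., Trifunovic, L., Hoskam, M., Brouwer, P.W.: Second-order topological insulators and superconductors with an order-two crystalline symmetry. Phys. Rev. B \textbf{97}, 205135 (2018)

\bibitem{Hayashi18} Hayashi, S.: Topological invariants and corner states for Hamiltonians on a three-dimensional lattice. Comm. Math. Phys. \textbf{364}, 343--356 (2018)

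\bibitem{Hayashi23} Hayashi, S.: An index theorem for quarter-plane Toeplitz operators via extended symbols and gapped invariants related to corner states. Comm. Math. Phys. \textbf{400}, 429--462 (2023)

\bibitem{Hayashi25} Hayashi, S.: Index theory and bulk-boundary correspondence for inversion-symmetric second-order topological insulators. arXiv:2509.09240 (2025)

\bibitem{HW41} Hurewicz, W., Wallman, H.: Dimension Theory. Princeton University Press, Princeton (1941)

\bibitem{JM26} Jezequel, L., Mora, C.: Spectral localizers in phase space: $\Z$ and $\Z_2$ invariants for higher-order, semimetal, and valley modes. arXiv:2611.26160 (2026)

\bibitem{Karoubi78} Karoubi, M.: $K$-theory: An Introduction. Springer, Berlin (1978)

\bibitem{Kellendonk17} Kellendonk, J.: On the $C^*$-algebraic approach to topological phases for insulators. Ann. Henri Poincar\'e \textbf{18}, 2251--2300 (2017)

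\bibitem{Khalaf18} Khalaf, E.: Higher-order topological insulators and superconductors protected by inversion symmetry. Phys. Rev. B \textbf{97}, 205136 (2018)

\bibitem{KPVW18} Khalaf, E., Po, H.C., Vishwanath, A., Watanabe, H.: Symmetry indicators and anomalous surface states of topological crystalline insulators. Phys. Rev. X \textbf{8}, 031070 (2018)

\bibitem{Kitaev09} Kitaev, A.: Periodic table for topological insulators and superconductors. AIP Conf. Proc. \textbf{1134}, 22--30 (2009)

\bibitem{Kubota17} Kubota, Y.: Controlled topological phases and bulk-edge correspondence. Comm. Math. Phys. \textbf{349}, 493--525 (2017)

\bibitem{Loring15} Loring, T.A.: $K$-theory and pseudospectra for topological insulators. Ann. Physics \textbf{356}, 383--416 (2015)

\bibitem{LSB17} Loring, T.A., Schulz-Baldes, H.: Finite volume calculation of $K$-theory invariants. New York J. Math. \textbf{23}, 1111--1140 (2017)

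\bibitem{MS26} Martinian, A., Stoiber, T.: Kubo formulas and bulk-edge correspondence for curved boundaries. arXiv:2608.29524 (2026)

\bibitem{MH19} Mondragon-Shem, I., Hughes, T.L.: Robust topological invariants of topological crystalline phases in the presence of impurities. arXiv:1906.11847 (2019)

\bibitem{OSS19} Okuma, N., Sato, M., Shiozaki, K.: Topological classification under nonmagnetic and magnetic point group symmetry: application of real-space Atiyah--Hirzebruch spectral sequence to higher-order topology. Phys. Rev. B \textbf{99}, 085127 (2019)

\bibitem{Phillips96} Phillips, J.: Self-adjoint Fredholm operators and spectral flow. Canad. Math. Bull. \textbf{39}, 460--467 (1996)

\bibitem{OPS25} Polo Ojito, D., Prodan, E., Stoiber, T.: $C^*$-framework for higher-order bulk-boundary correspondences. Comm. Math. Phys. \textbf{406}, 233 (2025)

\bibitem{OPS24} Polo Ojito, D., Prodan, E., Stoiber, T.: A space-adiabatic approach for bulk-defect correspondences in lattice models of topological insulators. arXiv:2410.24097 (2024)

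\bibitem{OSBPP26} Polo Ojito, D., Saunders, J., Bender, E., Prodan, C., Prodan, E.: Intrinsic chiral HOTI stabilized by a single diagonal reflection. arXiv:2611.16261 (2026)

\bibitem{Schindler18} Schindler, F., Cook, A.M., Vergniory, M.G., Wang, Z., Parkin, S.S.P., Bernevig, B.A., Neupert, T.: Higher-order topological insulators. Sci. Adv. \textbf{4}, eaat0346 (2018)

\bibitem{TTM20} Takahashi, R., Tanaka, Y., Murakami, S.: Bulk-edge and bulk-hinge correspondence in inversion-symmetric insulators. Phys. Rev. Res. \textbf{2}, 013300 (2020)

\bibitem{TB19} Trifunovic, L., Brouwer, P.W.: Higher-order bulk-boundary correspondence for topological crystalline phases. Phys. Rev. X \textbf{9}, 011012 (2019)

\bibitem{vD88} Van Daele, A.: $K$-theory for graded Banach algebras I, II. Quart. J. Math. Oxford \textbf{39}, 185--199 (1988); Pacific J. Math. \textbf{134}, 377--392 (1988)

\end{thebibliography}
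\end{document}
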